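\documentclass[abstract=on, 11pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=3.5cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\proj}{proj}

\title{Wings and the extension theorem\\ for wall-connected twin buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bischof and M\"uhlherr that local isometries of wall-connected twin buildings extend to global ones. The projection onto a panel cuts the other half of a twin building into wings. Wall-connectedness forces the wings to be connected, and connected wings can be recovered from the codistances to a single chamber. As in the original proof, the extension to the first half is quoted from Bischof, Chosson and M\"uhlherr. Everything else is deduced from the axioms and the existence of projections.
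\end{abstract}

\section{Introduction}

A thick spherical building is determined by the union $E_2(c)$ of the residues of rank at most $2$ through one chamber $c$. This is Tits' extension theorem \cite[Theorem 4.1.2]{Ti74}, and in \cite{Ti92} he asked for its analogue for $2$-spherical twin buildings. M\"uhlherr and Ronan \cite{MR95} proved the analogue under Condition (co), which requires the chambers opposite any given chamber to form a connected set (see also \cite{Ro00}). Bischof and M\"uhlherr \cite{BM23} weakened (co) to \emph{wall-connectedness}, and verified this condition in the $3$-spherical case and in the irreducible affine case of rank at least $3$. Some hypothesis is needed, since Bischof \cite{Bi25} has found counterexamples of type $(4,4,4)$ over $\mathbb{F}_2$. We give a new proof of the main result of \cite{BM23}.

\medskip
\noindent\textbf{Main result:} Let $\Delta$ and $\Delta'$ be thick twin buildings of the same $2$-spherical type of rank at least $3$, with pairs of opposite chambers $(c_+,c_-)$ and $(c_+',c_-')$. If $\Delta$ is wall-connected, then every isometry $E_2(c_+)\cup\{c_-\}\to E_2(c_+')\cup\{c_-'\}$ extends to exactly one isometry from $\Delta$ onto $\Delta'$.

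\medskip
The extension is built in two steps. The first step reaches the positive half. It is a theorem of Bischof, Chosson and M\"uhlherr \cite{BCM21} which needs no connectivity hypothesis, and so holds even for the counterexamples just mentioned. It is quoted in \cite{BM23}, and we quote it too (Theorem \ref{firsthalf}). The second step passes to the negative half. It is the subject of \cite{BM23} and the only place where wall-connectedness enters. The proof given there extends the theory of parallel panels and compatible paths of \cite{DMVM12} to twin buildings, composes projections along such paths, and uses twin apartments to show that an isometry of one half preserves the paths.

We replace all of this by one observation. Let $P$ be a panel and $c\in P$. Call the fibres of the projection from the other half onto $P$ \emph{wings}, and call the largest numerical codistance between a chamber $x$ and the chambers of $P$ the \emph{height} of $x$. The height can be computed from the codistance to $c$ alone. Moreover, two adjacent chambers lie in the same wing if and only if the height is not constant on their common panel (Lemma \ref{key}). So if the wings are connected, the codistance to $c$ determines them, and with them the codistances to all chambers of $P$. This extends an isometry from $c$ to $P$. Wall-connectedness serves only to show that wings are connected, and no path has to be carried over to $\Delta'$.

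The plan of extending one panel at a time is taken from \cite{MR95} and \cite{BM23}, and the passage from a codistance to an adjacent one is also the theme of \cite{DMVM12}. It is well known that the projection between two panels is constant or bijective (cf.\ \cite[Lemma 13]{DMVM12} and \cite[Section 3]{BM23}); what we use is that the height tells the two cases apart. The word ``wing'' is borrowed from Caprace \cite{Ca14}, who studies the fibres of projections inside a right-angled building. Lemmas \ref{opposite}, \ref{determined} and \ref{rigidity} are standard, and their proofs are included for completeness.

\subsection*{Content of the paper}

Section 2 sets up notation. Section 3 introduces wings and heights and contains the key lemma. In Section 4 we recall wall-connectedness and show that it makes all wings connected. In Section 5 we extend isometries when the wings are connected; the main result is Corollary \ref{main}.

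\section{Preliminaries}

\subsection*{Coxeter systems}

\begin{convention}
Throughout, $(W,S)$ is a Coxeter system of finite rank $|S|$ with length function $\ell$. All buildings are of type $(W,S)$ and are thick, that is, their panels have at least three chambers.
\end{convention}

A set $J\subseteq S$ is \emph{spherical} if it generates a finite group, whose longest element is then written $r_J$. The system is \emph{$2$-spherical} if all $J$ with $|J|\leq 2$ are spherical. Recall that $\ell(sw)<\ell(w)$ for $s \in S$ if and only if $w$ has a reduced expression beginning with $s$.

\subsection*{Buildings}

As in \cite[Chapter 5]{AB08}, a building is a set of chambers with a $W$-valued distance $\delta$. We write $\ell(x,y)$ for $\ell(\delta(x,y))$. The \emph{residue} of type $J$ and rank $|J|$ through $x$ is $R_J(x)=\{y\mid \delta(x,y)\in\langle J\rangle\}$; it is \emph{spherical} if $J$ is. We write $\P_s(x)=R_{\{s\}}(x)$ for the \emph{$s$-panel} of $x$, and $E_k(x)$ for the union of the $R_J(x)$ with $|J|\leq k$.

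Chambers $x,y$ are \emph{adjacent} if $\delta(x,y)\in S$. A \emph{gallery} of type $(s_1,\ldots,s_k)$ is a sequence $(x_0,\ldots,x_k)$ with $\delta(x_{i-1},x_i)=s_i\in S$ for all $i$. It is \emph{minimal} if the expression $s_1\cdots s_k$ is reduced. In that case $\delta(x_0,x_k)=s_1\cdots s_k$, and the gallery lies in every residue containing both its ends. Any two chambers are joined by a minimal gallery. A set $X$ of chambers is \emph{connected} if any two of its elements are joined by a gallery inside $X$.

Two further notions are needed only to state Definition \ref{wallconnected}. The chamber of a residue $R$ nearest to a chamber $x$ of the same building is denoted by $\proj_R x$. Two panels in a residue of spherical type $J$ are \emph{opposite in that residue} if their types are conjugate by $r_J$ and they contain chambers at distance $r_J$.

\section{Twin buildings}

\subsection*{Codistances and projections}

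A \emph{twin building} $\Delta$ consists of two buildings, its \emph{halves}, with chamber sets $\C_+$ and $\C_-$, together with a $W$-valued \emph{codistance} between chambers in different halves. We put $\C=\C_+\cup\C_-$ and use the symbols $\delta(x,y)$ and $\ell(x,y)$ for the codistance as well. For $x,y$ in different halves, $w=\delta(x,y)$ and $s\in S$, the axioms read as follows.
\begin{enumerate}[label=(Tw\arabic*), leftmargin=*]
\item $\delta(y,x)=w^{-1}$.
\item If $\ell(ws)<\ell(w)$, then $\delta(x,z)=ws$ for all $z\in\P_s(y)\setminus\{y\}$.
\item $\delta(x,z)=ws$ for some $z\in\P_s(y)\setminus\{y\}$.
\end{enumerate}
By (Tw3), the function $\delta(x,\cdot)$ maps the other half onto $W$. Chambers at codistance $1$ are \emph{opposite}, and so are two panels of the same type which contain opposite chambers.

Let $R$ be a spherical residue and $x$ a chamber of the other half. By \cite[Lemma 5.149]{AB08} there is a unique chamber $\proj_R x\in R$ with
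\begin{equation}\label{gate}
\ell(x,y)=\ell(x,\proj_R x)-\ell(\proj_R x,y)\qquad\text{for all }y\in R.
\end{equation}
Apply this to an $s$-panel $P$ and put $w=\delta(\proj_P x,x)$. By (Tw1), (Tw3) and \eqref{gate} we have $\ell(sw)<\ell(w)$, so (Tw2) gives, for $d\in P$,
\begin{equation}\label{panel}
\delta(d,x)=\begin{cases} w&\text{if }d=\proj_P x,\\ sw&\text{otherwise.}\end{cases}
\end{equation}
In particular, $w$ is the longer element of the coset $\langle s\rangle\delta(c,x)$ for any $c\in P$.

\begin{lemma}\label{opposite}
Let $P,Q$ be opposite $s$-panels, $d\in P$ and $y\in Q$. Then $\delta(d,y)\in\{1,s\}$, and
\[ d=\proj_P y\iff\delta(d,y)=s\iff y=\proj_Q d. \]
In particular, $\proj_P$ maps $Q$ bijectively onto $P$.
\end{lemma}
\begin{proof}
Starting from a pair of opposite chambers, apply \eqref{panel} to $P$ and to $Q$. This shows that $\delta(P\times Q)\subseteq\langle s\rangle$. The equivalences now follow from \eqref{panel}, as $s$ is the longer element of $\langle s\rangle$.
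\end{proof}

\begin{lemma}\label{determined}
Let $c,d$ be chambers in the same half. If $\delta(c,x)=\delta(d,x)$ for all $x$ in the other half, then $c=d$.
\end{lemma}
\begin{proof}
Let $(c=c_0,\ldots,c_k=d)$ be a minimal gallery, of type $(s_1,\ldots,s_k)$. Choose $x$ in the other half with $\delta(c,x)=s_1\cdots s_k$. By (Tw1) and (Tw2) we have $\delta(c_i,x)=s_{i+1}\cdots s_k$ for all $i$. Hence $\delta(c,x)=\delta(d,x)=1$, and $k=0$.
\end{proof}

\subsection*{Wings and heights}

\begin{definition}
Let $c\in\C$, $s\in S$ and $P=\P_s(c)$. The \emph{$s$-wing} of $c$ is the set $X_s(c)$ of chambers $x$ in the other half with $\proj_P x=c$. The \emph{height} of a chamber $x$ in the other half is
\[ h_P(x)=\max\{\ell(d,x)\mid d\in P\}. \]
We call $\Delta$ \emph{wing-connected} if all its wings are connected.
\end{definition}

The maximum defining $h_P(x)$ is attained at $d=\proj_P x$ and nowhere else. By \eqref{panel}, a chamber $x$ of the other half lies in $X_s(c)$ if and only if $\delta(c,x)$ has a reduced expression beginning with $s$, and
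\begin{equation}\label{height}
h_P(x)=\max\{\ell(\delta(c,x)),\ \ell(s\delta(c,x))\}.
\end{equation}

\begin{lemma}\label{key}
Let $P$ and $Q$ be panels in different halves.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item If $h_P$ is constant on $Q$, then $\proj_P$ is injective on $Q$.
\item If $h_P$ is not constant on $Q$, then $\proj_P$ is constant on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two different chambers of $Q$ have the same projection $d\in P$. One of them, say $x$, differs from $z=\proj_Q d$. Then $h_P(z)\geq\ell(d,z)>\ell(d,x)=h_P(x)$. This proves (a).

For (b), let $x,y\in Q$ with $h_P(y)<h_P(x)$, and put $d=\proj_P x$. As $x$ and $y$ are adjacent,
\[ \ell(d,y)\geq\ell(d,x)-1=h_P(x)-1\geq h_P(y), \]
so $d=\proj_P y$. Thus chambers of $Q$ of different heights have the same projection. For two chambers of equal height, compare both with a chamber of another height.
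\end{proof}

\section{Wall-connected twin buildings}

The following definition is that of \cite[Section 4]{BM23}.

\begin{definition}\label{wallconnected}
Let $c\in\C$, $s\in S$ and $P=\P_s(c)$. Consider a sequence $(P_0,\ldots,P_k)$ of panels in the other half such that $P_{i-1}$ and $P_i$ are opposite in a spherical residue $R_i$ of rank $2$ for $1\leq i\leq k$. Its \emph{type} is the sequence of the types of the $R_i$. It is a \emph{$P$-compatible path} if $P_0$ is opposite $P$ and
\[ \proj_{R_i}P_0=P_{i-1},\qquad\proj_{R_i}P=P_i\qquad(1\leq i\leq k). \]
The graph $\Gamma_s(c)$ has as vertices the panels opposite $P$. Two vertices $Q_1,Q_2$ span an edge if there are $P$-compatible paths of equal length and type which start at $Q_1$ and $Q_2$ and end at a common panel. One calls $\Delta$ \emph{wall-connected} if all the graphs $\Gamma_s(c)$ are connected.
\end{definition}

\begin{lemma}\label{updown}
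Let $c\in\C$, $s\in S$ and $x\in X_s(c)$. Then there are galleries inside $X_s(c)$ joining $x$
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item to $\proj_R c$, for every spherical residue $R$ containing $x$;
\item to $\proj_Q c$, for some panel $Q$ opposite $\P_s(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_1\cdots s_k$ be a reduced expression of $\delta(c,x)$ with $s_1=s$.

(a) A minimal gallery from $x$ to $\proj_R c$ lies in $R$, so by \eqref{gate} the function $\ell(c,\cdot)$ increases by $1$ at each step. Each step therefore appends a letter to our reduced expression, and the first letter remains $s$.

(b) Take any gallery of type $(s_k,\ldots,s_2)$ starting at $x$. By (Tw2) each step deletes the last letter of the expression. So the gallery stays in $X_s(c)$ and ends at a chamber $y$ with $\delta(c,y)=s$. The panel $Q=\P_s(y)$ is opposite $\P_s(c)$ by (Tw2), and $y=\proj_Q c$ by Lemma \ref{opposite}.
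\end{proof}

\begin{proposition}\label{wallwing}
Every wall-connected twin building is wing-connected.
\end{proposition}
\begin{proof}
Let $P=\P_s(c)$ and $X=X_s(c)$. For each panel $Q$ opposite $P$ we have $\proj_Q c\in X$ by Lemma \ref{opposite}. By Lemma \ref{updown}(b) it is enough to show that all these chambers lie in one connected component of $X$.

Let $(P_0,\ldots,P_k)$ be a $P$-compatible path and put $x_i=\proj_{P_i}c$. For $i\geq1$ the chamber $\proj_{R_i}c$ lies in $P_i$ and maximizes $\ell(c,\cdot)$ on $R_i$, so it equals $x_i$. Since $x_0\in X$ and $x_{i-1}\in R_i$, Lemma \ref{updown}(a) shows inductively that $x_0,\ldots,x_k$ lie in one component of $X$.

Hence, if $Q_1,Q_2$ span an edge of $\Gamma_s(c)$ and $T$ is the common end of the two paths, then $\proj_{Q_1}c$ and $\proj_{Q_2}c$ both lie in the component of $\proj_T c$. As $\Gamma_s(c)$ is connected, we are done.
\end{proof}

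\begin{remark}
In the $2$-spherical case, Condition (co) also gives connected wings at once. The panels opposite $\P_s(c)$ are the $\P_s(y)$ with $y$ opposite $c$. If two such chambers $y,y'$ satisfy $\delta(y,y')=t\in S$, then $\P_s(y)$ and $\P_s(y')$ lie in the spherical residue $R_{\{s,t\}}(y)$. By Lemma \ref{updown}(a), the projections of $c$ onto these two panels lie in the same component of $X_s(c)$, and Lemma \ref{updown}(b) finishes the argument.
\end{remark}

\section{Isometries}

\subsection*{Definition and known facts}

Let $\Delta'$ be a second twin building of type $(W,S)$, with chamber set $\C'=\C_+'\cup\C_-'$. We write $\delta$ for its distance and codistance too. An \emph{isometry} is a bijection from a subset of $\C$ onto a subset of $\C'$ which preserves signs and $\delta$.

The next statement is contained in the main result of \cite{BCM21}.

\begin{theorem}[Bischof, Chosson, M\"uhlherr]\label{firsthalf}
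Let $(W,S)$ be $2$-spherical of rank at least $3$, and let $(c_+,c_-)\in\C_+\times\C_-$ and $(c_+',c_-')\in\C_+'\times\C_-'$ be pairs of opposite chambers. Then every isometry $E_2(c_+)\cup\{c_-\}\to E_2(c_+')\cup\{c_-'\}$ extends to an isometry $\C_+\cup\{c_-\}\to\C_+'\cup\{c_-'\}$.
\end{theorem}

Uniqueness will come from Tits' rigidity theorem (cf.\ \cite[Theorem 4.1.1]{Ti74} and \cite[Theorem (3.2)]{Ro00}), which we recall with its usual proof.

\begin{lemma}\label{rigidity}
Let $c_+,c_-$ be opposite chambers. An isometry $\alpha\colon\C\to\C$ which fixes $E_1(c_+)\cup\{c_-\}$ pointwise is the identity.
\end{lemma}
\begin{proof}
Call a pair $(x,y)$ of opposite chambers \emph{good} if $\alpha$ fixes $E_1(x)\cup\{y\}$ pointwise. Then $(y,x)$ is good as well, because by Lemma \ref{opposite} a chamber of $\P_s(y)$ is determined by its codistances to the chambers of $\P_s(x)$.

Let $(x,y)$ be good and $x_1\in\P_s(x)$. By Lemma \ref{opposite} and thickness, some $y_1\in\P_s(y)$ is opposite both $x$ and $x_1$. As $x_1$ and $y_1$ are fixed, the pairs $(x,y_1)$, $(y_1,x)$, $(y_1,x_1)$ and $(x_1,y_1)$ are good in turn. So the set of chambers occurring in good pairs is closed under adjacency. It contains $c_+$ and $c_-$, hence it equals $\C$.
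\end{proof}

\subsection*{Isometries and wings}

Given an isometry $\phi_+\colon\C_+\to\C_+'$, a pair $(c,c')\in\C_-\times\C_-'$ is called \emph{admissible} if $\delta(c',\phi_+(x))=\delta(c,x)$ for all $x\in\C_+$.

\begin{proposition}\label{panelextension}
Let $\Delta$ be wing-connected, let $\phi_+\colon\C_+\to\C_+'$ be an isometry, let $(c,c')$ be admissible and let $s\in S$. Then there is a bijection $\beta\colon\P_s(c)\to\P_s(c')$ such that $(d,\beta(d))$ is admissible for all $d\in\P_s(c)$.
\end{proposition}
\begin{proof}
Put $P=\P_s(c)$ and $P'=\P_s(c')$. By \eqref{height} we have $h_{P'}\circ\phi_+=h_P$. Since $\phi_+$ maps panels onto panels, Lemma \ref{key}, applied in $\Delta$ and in $\Delta'$, shows that two adjacent chambers of $\C_+$ have the same projection onto $P$ if and only if their images have the same projection onto $P'$. The fibres of $\proj_P\colon\C_+\to P$ are wings and hence connected. So $\proj_{P'}\circ\,\phi_+$ is constant on each of them, and there is a map $\beta\colon P\to P'$ with
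\begin{equation}\label{commute}
\proj_{P'}\phi_+(x)=\beta(\proj_P x)\qquad\text{for all }x\in\C_+.
\end{equation}
Let $Q$ be the $s$-panel of a chamber opposite $c$. Then $Q$ is opposite $P$ and $\phi_+(Q)$ is opposite $P'$. By Lemma \ref{opposite} the maps $\proj_P\colon Q\to P$ and $\proj_{P'}\circ\,\phi_+\colon Q\to P'$ are bijective, so $\beta$ is bijective.

Now let $d\in P$ and $x\in\C_+$, and let $w$ be the longer element of $\langle s\rangle\delta(c,x)=\langle s\rangle\delta(c',\phi_+(x))$. By \eqref{commute}, we have $d=\proj_P x$ if and only if $\beta(d)=\proj_{P'}\phi_+(x)$. By \eqref{panel}, the codistances $\delta(d,x)$ and $\delta(\beta(d),\phi_+(x))$ are both $w$ in this case, and both $sw$ otherwise.
\end{proof}

\subsection*{Extending isometries}

\begin{theorem}\label{secondhalf}
Let $\Delta$ be wing-connected, $c_-\in\C_-$ and $c_-'\in\C_-'$. Then every isometry $\C_+\cup\{c_-\}\to\C_+'\cup\{c_-'\}$ extends to an isometry $\C\to\C'$.
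\end{theorem}
\begin{proof}
Let $\phi_+$ be the restriction to $\C_+$, so that $(c_-,c_-')$ is admissible. By Proposition \ref{panelextension} and induction along galleries, each $c\in\C_-$ occurs in an admissible pair $(c,\phi_-(c))$. The chamber $\phi_-(c)$ is unique by Lemma \ref{determined}, applied in $\Delta'$. In particular $\phi_-(c_-)=c_-'$, and Proposition \ref{panelextension} says that $\phi_-$ maps each panel $\P_s(c)$ bijectively onto $\P_s(\phi_-(c))$.

Thus $\phi_-$ takes minimal galleries to galleries of the same type. It therefore preserves $\delta$, and so it is injective. Its image is closed under adjacency, hence equals $\C_-'$. By admissibility, $\phi_+$ and $\phi_-$ together form an isometry $\C\to\C'$.
\end{proof}

\begin{corollary}\label{main}
Let $\Delta,\Delta'$ be thick twin buildings of the same $2$-spherical type of rank at least $3$, and let $(c_+,c_-)\in\C_+\times\C_-$ and $(c_+',c_-')\in\C_+'\times\C_-'$ be pairs of opposite chambers. Suppose that $\Delta$ is wall-connected, or just wing-connected. Then every isometry $E_2(c_+)\cup\{c_-\}\to E_2(c_+')\cup\{c_-'\}$ has a unique extension to an isometry $\C\to\C'$.
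\end{corollary}
\begin{proof}
By Proposition \ref{wallwing}, $\Delta$ is wing-connected in either case. Theorems \ref{firsthalf} and \ref{secondhalf} provide an extension $\Phi$. If $\Psi$ is another one, then $\Psi^{-1}\circ\Phi$ fixes $E_1(c_+)\cup\{c_-\}$ pointwise, so $\Phi=\Psi$ by Lemma \ref{rigidity}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AB08}
P.~Abramenko and K.~S.~Brown.
\newblock \emph{Buildings: Theory and Applications}.
\newblock Graduate Texts in Mathematics 248. Springer, New York, 2008.

\bibitem{Bi25}
S.~Bischof.
\newblock Uncountably many $2$-spherical groups of Kac--Moody type of rank $3$ over $\mathbb{F}_2$.
\newblock arXiv:2504.17513, 2025.

\bibitem{BCM21}
S.~Bischof, A.~Chosson and B.~M\"uhlherr.
\newblock On isometries of twin buildings.
\newblock \emph{J. Geom.} 112, 2021. arXiv:2303.18035.

\bibitem{BM23}
S.~Bischof and B.~M\"uhlherr.
\newblock Isometries of wall-connected twin buildings.
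\newblock \emph{Adv. Geom.} 23, 2023. arXiv:2303.18041.

\bibitem{Ca14}
P.-E.~Caprace.
\newblock Automorphism groups of right-angled buildings: simplicity and local splittings.
\newblock \emph{Fund. Math.} 224:17--51, 2014. arXiv:1210.7549.

\bibitem{DMVM12}
A.~Devillers, B.~M\"uhlherr and H.~Van Maldeghem.
\newblock Codistances of $3$-spherical buildings.
\newblock \emph{Math. Ann.} 354:297--329, 2012. arXiv:0807.2781.

\bibitem{MR95}
B.~M\"uhlherr and M.~Ronan.
\newblock Local to global structure in twin buildings.
\newblock \emph{Invent. Math.} 122:71--81, 1995.

\bibitem{Ro00}
M.~Ronan.
\newblock Local isometries of twin buildings.
\newblock \emph{Math. Z.} 234:435--455, 2000.

\bibitem{Ti74}
J.~Tits.
\newblock \emph{Buildings of Spherical Type and Finite BN-Pairs}.
\newblock Lecture Notes in Mathematics 386. Springer, Berlin, 1974.

\bibitem{Ti92}
J.~Tits.
\newblock Twin buildings and groups of Kac--Moody type.
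\newblock In \emph{Groups, Combinatorics \& Geometry (Durham, 1990)}, London Math. Soc. Lecture Note Ser. 165, pages 249--286. Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
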